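# On the Role of the Index in the Reachability Problem for Thin Grammar Vector Addition Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A grammar vector addition system (GVAS) is a context-free grammar whose terminals update counters. The model is equivalent to pushdown VASS. For thin GVAS of index $k$ and dimension $d$, reachability is known to lie in $\mathbf F_{O(kd)}$, and it has been asked whether any lower bound reflects the index. We prove that reachability, and already coverability, is $\mathbf F_m$-hard for $m=(k-1)(\lfloor (d-7)/2\rfloor-k)$. Hence the level of the problem in the fast-growing hierarchy is $\Theta(kd)$ for all $2\le k\le d$. It also follows that reachability in $d$-dimensional pushdown VASS is $\mathbf F_{\Omega(d^2)}$-hard, whereas the previous bound was linear in $d$. The key is a simulation theorem that lets nested procedures keep their private counters in one shared set of coordinates.

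## 1 Introduction

Vector addition systems with states (VASS) are finite automata equipped with nonnegative counters that cannot be tested for zero. Their reachability problem is Ackermann-complete [5, 11, 12]. In dimension $d$ it belongs to $\mathbf F_d$ [6], and it is $\mathbf F_m$-hard in dimension $2m+3$ [3]. Its level in the fast-growing hierarchy is therefore linear in the number of counters.

Replacing the finite automaton by a context-free grammar gives *grammar vector addition systems* (GVAS), or equivalently pushdown VASS [13]. Reachability was shown decidable by Bizière and Czerwiński in dimension one [2], and by Guttenberg, Keskin and Meyer in every dimension [8].

A central subclass consists of the *thin* GVAS, in which no nonterminal derives two copies of itself. These are exactly the GVAS of finite *index*, first studied by Atig and Ganty [1]. The work of Guttenberg, Czerwiński and Lasota [7] yields the upper bound $\mathbf F_{4kd+2k-4d}$ for index $k$ and dimension $d$; see [16, Appendix A]. Xue and Fu [16] lowered it to $\mathbf F_{2k}$ for $d=1$, and conjectured $\mathbf F_{2kd}$ in general. They also asked whether the index is a valid measure at all, and in particular whether there is a lower bound parameterized by it.

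Much less is known about lower bounds. Lazić showed that a stack makes reachability non-elementary [10]. To our knowledge, the best bound in fixed dimension is due to Czerwiński, Jecker, Lasota, Leroux and Orlikowski: reachability in pushdown VASS is $\mathbf F_m$-hard in dimension $m/2+O(1)$ [3]. So the stack has been known to save only a constant factor in the dimension.

The obstacle is as follows. In the known hardness constructions, every level of the hierarchy owns some counters, and these stay alive while the lower levels run. One would like to move them onto the stack and reuse them. Without a zero test, however, nothing certifies that such a move is complete.

*Our contribution.* We show that index and dimension multiply.

**Theorem 1.1.** *Let $k\ge2$, and suppose that*
$$m=(k-1)\left(\left\lfloor \frac{d-7}{2}\right\rfloor-k\right)\ge3 .$$
*Then reachability and coverability for $k$-indexed $d$-GVAS are $\mathbf F_m$-hard.*

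For fixed $k$ and growing $d$, this level is asymptotically within a factor $8$ of the upper bound. The theorem has the following consequences, which rely on no complexity-theoretic assumption.

**Corollary 1.2.** *Let $d\ge17$ and $q=\lfloor (d-9)/4\rfloor$.*

1. *For $2\le k\le d$, reachability for $k$-indexed $d$-GVAS is $\mathbf F_{\Omega(kd)}$-hard and belongs to $\mathbf F_{O(kd)}$.*
2. *Reachability and coverability for thin $d$-GVAS, and hence for $d$-dimensional pushdown VASS, are $\mathbf F_{q^2}$-hard. They have no elementary reduction to reachability in VASS of dimension less than $q^2$.*
3. *Let $k'\ge2$ and $k-1>8(k'-1)$. For all sufficiently large $d$, reachability for $k$-indexed $d$-GVAS has no elementary reduction to reachability for $k'$-indexed $d$-GVAS.*

Our construction never moves a counter onto the stack. The spine of a derivation is traversed twice, first downwards and then upwards. We simulate the private counters of a procedure on the way down, *backwards in time*, and execute its subroutine calls on the way up. The private computation is thus finished before the first call begins, and the callee can use the same coordinates. One additional counter per procedure checks that these coordinates were left empty. We apply this simulation to a hardness construction for VASS that is cut into $k-1$ procedures, each responsible for about $d/2-k$ levels.

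Several ingredients come from earlier work.

- Viewing a spine as a VASS with a forward and a backward copy of the counters is the idea behind the upper bounds of [1, 16].
- Testing many counters through one counter that records their sum is related to the controlling counter of [5].
- The programs of Section 5 are a variant of the exponential amplifiers of [3], which build on [4, 9, 11]. We give a full proof because we need to know which counters each level touches.

What is new is the sharing of coordinates between procedures (Theorem 4.2) and the resulting bounds.

*Outline.* Section 2 fixes notation, and Section 3 recalls GVAS and their index. Section 4 defines layered programs and simulates them by thin GVAS. Section 5 constructs the amplifiers. Section 6 assembles the reduction and proves the results above.

## 2 Preliminaries

Vectors are written in bold and compared coordinatewise. We write $\sigma(\mathbf u)$ for the sum of the entries of $\mathbf u$, and $\mathbf e_j$ for the $j$-th unit vector.

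Let $F_1(n)=2n$ and $F_m(n)=F_{m-1}^{\,n}(1)$ for $m>1$. Fix $m\ge3$. The class $\mathscr F_{<m}$ consists of the functions computable in time bounded by a fixed iterate of $F_{m-1}$. It contains all elementary functions. The class $\mathbf F_m$ consists of the problems decidable in time $F_m(p(n))$ for some $p\in\mathscr F_{<m}$.

Hardness for $\mathbf F_m$ refers to many-one reductions in $\mathscr F_{<m}$, so the choice between unary and binary encoding is immaterial. We use two standard facts [15]: each $\mathbf F_m$ is closed under elementary reductions, and an $\mathbf F_m$-hard problem belongs to no $\mathbf F_{m'}$ with $3\le m'<m$.

A *two-counter machine* is a finite graph with an initial state and a halting state. Each edge increments, decrements or zero-tests one of the counters $x,y$, which start at zero. The machine *halts* if some run reaches the halting state.

**Lemma 2.1.** *Let $m\ge3$ and $L\in\mathbf F_m$. Some function in $\mathscr F_{<m}$ maps each word $w$ to a two-counter machine $M$ and a number $n\ge1$, written in unary, with the following property. If $w\in L$, then $M$ halts within $F_m(n)$ steps. If $w\notin L$, then $M$ does not halt.*

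*Proof.* Take a Turing machine that decides $L$ in time $F_m(p(|w|))$. Let $M$ simulate it on $w$ and loop forever upon rejection. The standard simulation [14] has elementary overhead. Since
$$F_m(n+1)=F_{m-1}(F_m(n))\ge 2^{F_m(n)},$$
the overhead is absorbed by taking $n=p(|w|)+|w|+O(1)$. ∎

## 3 Grammar Vector Addition Systems

A *$d$-GVAS* $\mathcal G$ is a context-free grammar with rules of the forms $X\to AB$ and $X\to\mathbf u$, where $\mathbf u\in\mathbb Z^d$.

A terminal word $\mathbf u_1\cdots\mathbf u_N$ *leads from* $\mathbf s\in\mathbb N^d$ *to* $\mathbf t$ if $\mathbf s+\mathbf u_1+\dots+\mathbf u_i\ge\mathbf 0$ for all $i$, and $\mathbf s+\mathbf u_1+\dots+\mathbf u_N=\mathbf t$. We write $\mathbf s\xrightarrow{X}\mathbf t$ if some word derived from $X$ leads from $\mathbf s$ to $\mathbf t$.

### 3.1 Thinness and Index

A GVAS is *thin* if it has no derivation $X\Rightarrow\alpha X\beta X\gamma$. It is *$k$-indexed* if the rule applications of every derivation tree can be ordered so that no sentential form contains more than $k$ nonterminals. After useless nonterminals are removed, a GVAS is thin exactly when it is $k$-indexed for some $k$ [2, 16].

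### 3.2 Related Problems

Let $S$ be the start symbol of $\mathcal G$. *Reachability* asks whether $\mathbf s\xrightarrow{S}\mathbf t$. *Coverability* asks whether $\mathbf s\xrightarrow{S}\mathbf t'$ for some $\mathbf t'\ge\mathbf t$. The usual translation of grammars into pushdown automata preserves the dimension and both problems.

**Table 1.** Bounds on the complexity of reachability.

| Model | Lower bound | Upper bound |
|---|---|---|
| $d$-VASS | $\mathbf F_{d/2-O(1)}$ [3] | $\mathbf F_d$ [6] |
| $k$-indexed $d$-GVAS | $\mathbf F_{(k-1)(\lfloor(d-7)/2\rfloor-k)}$ (Theorem 1.1) | $\mathbf F_{4kd+2k-4d}$ [7, 16] |
| $d$-GVAS | $\mathbf F_{2d-O(1)}$ [3], now $\mathbf F_{d^2/16-O(d)}$ (Corollary 1.2) | $\mathbf F_{\omega^{d+3}}$ [8] |

## 4 Layered Programs

### 4.1 Programs with Local Counters

A *counter program* is a finite automaton with one initial state and one final state, whose edges are labelled by integer vectors. A *run* follows a path from the initial to the final state and adds the labels to the counters, which must stay nonnegative.

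We describe counter programs by regular expressions. The instruction $\langle a-3,\ t+1\rangle$ subtracts $3$ from $a$ and adds $1$ to $t$. A semicolon denotes sequential composition, and $\pi^*$ repeats $\pi$ any number of times, possibly zero.

A layered program is a chain of procedures. Each has private counters that are zero on entry, must be zero on exit, and are invisible to the procedure it calls.

**Definition 4.1.** A *layered program* with $\ell$ layers, $\gamma$ global counters and $\lambda$ local counters is a sequence of finite automata $P_1,\dots,P_\ell$, each with one initial and one final state. Every edge of $P_j$ is either an *update* $(\mathbf v,\mathbf u)\in\mathbb Z^\gamma\times\mathbb Z^\lambda$ or, if $j\ge2$, a *call*. For a call we put $\mathbf u=\mathbf 0$.

We write $\mathbf g\xrightarrow{P_j}\mathbf g'$ if there are a path $\tau_1\cdots\tau_N$ from the initial to the final state of $P_j$ and vectors $\mathbf g=\mathbf g_0,\dots,\mathbf g_N=\mathbf g'$ in $\mathbb N^\gamma$ such that the following hold.

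- **(L1)** If $\tau_s$ is an update, then $\mathbf g_s=\mathbf g_{s-1}+\mathbf v_s$. If $\tau_s$ is a call, then $\mathbf g_{s-1}\xrightarrow{P_{j-1}}\mathbf g_s$.
- **(L2)** We have $\mathbf u_1+\dots+\mathbf u_s\ge\mathbf 0$ for all $s$, and $\mathbf u_1+\dots+\mathbf u_N=\mathbf 0$.

A layered program can have $\gamma+\ell\lambda$ counters alive at once. The next theorem replaces the product $\ell\lambda$ by the sum $\ell+\lambda$.

### 4.2 Simulation by Thin GVAS

**Theorem 4.2 (Simulation).** *Given a layered program with $\ell$ layers, $\gamma$ global counters and $\lambda$ local counters, one can construct in polynomial time an $(\ell+1)$-indexed GVAS of dimension $\gamma+\lambda+\ell$ whose start symbol $S$ satisfies*
$$(\mathbf g,\mathbf 0,\mathbf 0)\xrightarrow{S}(\mathbf g',\mathbf w',\mathbf z')\iff \mathbf g\xrightarrow{P_\ell}\mathbf g',\quad \mathbf w'=\mathbf 0,\quad \mathbf z'=\mathbf 0 .$$

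The three blocks of coordinates are the $\gamma$ *global*, the $\lambda$ *work* and the $\ell$ *check* counters.

*The grammar.* Assume that the automata have disjoint sets of states, and introduce a nonterminal $X_p$ for every state $p$. Let $S_j$ be the nonterminal of the final state of $P_j$, and let $S=S_\ell$. The rules for $P_j$ follow its edges backwards.

- For an update $\tau$ from $p$ to $p'$ with label $(\mathbf v,\mathbf u)$, add
$$X_{p'}\to L_\tau Y_\tau,\qquad Y_\tau\to X_pR_\tau,$$
$$L_\tau\to(\mathbf 0,-\mathbf u,\mathbf 0),\qquad R_\tau\to(\mathbf v,\mathbf 0,\sigma(\mathbf u)\,\mathbf e_j).$$
- For a call from $p$ to $p'$, add $X_{p'}\to X_p\,S_{j-1}$.
- For the initial state $p$, add $X_p\to\mathbf 0$.

For example, suppose that $P_j$ increments a local counter, makes a call, and decrements that counter. The derived word first increments and decrements a work counter. It then increments check counter $j$, runs $S_{j-1}$, and decrements check counter $j$. During the call, the work counter is free.

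**Lemma 4.3.** *The grammar is $(\ell+1)$-indexed.*

*Proof.* We show by induction on $j$ that every tree rooted at a nonterminal of $P_j$ can be derived with at most $j+1$ nonterminals present at any time. After each binary rule, completely expand the side symbol ($L_\tau$, $R_\tau$ or $S_{j-1}$) first. Only one other nonterminal is waiting meanwhile. The expansion needs one nonterminal for $L_\tau$ or $R_\tau$, and at most $j$ for $S_{j-1}$. ∎

**Lemma 4.4.** *Let $1\le j\le\ell$, let $\mathbf g\in\mathbb N^\gamma$, and let $\mathbf z\in\mathbb N^\ell$ have its first $j$ entries equal to zero. Then*
$$(\mathbf g,\mathbf 0,\mathbf z)\xrightarrow{S_j}(\mathbf g',\mathbf w',\mathbf z')\iff \mathbf g\xrightarrow{P_j}\mathbf g',\quad \mathbf w'=\mathbf 0,\quad \mathbf z'=\mathbf z .$$

*Proof.* We use induction on $j$. Up to zero letters, the words derived from $S_j$ are exactly the words
$$\underbrace{(\mathbf 0,-\mathbf u_N,\mathbf 0)\cdots(\mathbf 0,-\mathbf u_1,\mathbf 0)}_{\text{descent}}\ \ \underbrace{W_1\cdots W_N}_{\text{ascent}},\tag{1}$$
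where $\tau_1\cdots\tau_N$ is a path from the initial to the final state of $P_j$. If $\tau_s$ is an update, then $W_s$ is the letter $(\mathbf v_s,\mathbf 0,\sigma(\mathbf u_s)\mathbf e_j)$. If $\tau_s$ is a call, then $W_s$ is a word derived from $S_{j-1}$. No letter of such a word touches the check counters $j,\dots,\ell$.

$(\Rightarrow)$ Suppose that the word (1) leads from $(\mathbf g,\mathbf 0,\mathbf z)$ to $(\mathbf g',\mathbf w',\mathbf z')$. After the descent, the work counters hold
$$\mathbf w_0=-(\mathbf u_1+\dots+\mathbf u_N)\ge\mathbf 0 .$$

Check counter $j$ starts at zero, and only the updates of the ascent change it. This is true whatever happens inside the calls. Its final value is therefore $\sigma(\mathbf u_1+\dots+\mathbf u_N)=-\sigma(\mathbf w_0)$. This value is nonnegative, so $\mathbf w_0=\mathbf 0$.

Consequently, for every $s$,
$$\mathbf u_1+\dots+\mathbf u_s=-(\mathbf u_{s+1}+\dots+\mathbf u_N).\tag{2}$$
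The right-hand side is a value of the work counters during the descent, so it is nonnegative. This proves (L2).

The ascent thus begins with the global counters at $\mathbf g$, and with the work counters and the check counters $1,\dots,j-1$ at zero. An update leaves these work and check counters unchanged. By the induction hypothesis, a call that starts with them at zero also ends with them at zero, and it transforms the global counters according to $P_{j-1}$. Proceeding through $W_1,\dots,W_N$, we obtain (L1) and $\mathbf w'=\mathbf 0$. Check counter $j$ ends at zero, and the check counters above $j$ are untouched. Hence $\mathbf z'=\mathbf z$.

$(\Leftarrow)$ Take a path satisfying (L1) and (L2), and form the word (1). Equation (2) holds by (L2), so the descent stays nonnegative and returns the work counters to zero. After $W_s$, check counter $j$ holds $\sigma(\mathbf u_1+\dots+\mathbf u_s)\ge0$, and it ends at zero. For each call, the induction hypothesis supplies a word $W_s$ that leads from $\mathbf g_{s-1}$ to $\mathbf g_s$ on the global counters and restores all other counters. ∎

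Theorem 4.2 follows from Lemma 4.3 and from Lemma 4.4 with $j=\ell$.

## 5 Amplifiers

We now construct ordinary counter programs $A_0,\dots,A_m$ over the counters
$$a,\ t,\ b,\ c,\qquad c_0,\dots,c_m,\qquad b_1,\dots,b_m .$$
They manipulate triples $(a,b,c)$ with $a+c=3^b a$. Such a triple certifies a computation of $b$ rounds, each of which at most triples a quantity that starts at $a$. If the quantity reaches $a+c$, then every round tripled it exactly.

### 5.1 The Programs

For $i\ge1$, define
$$\begin{aligned}
\mathrm{Grow}_i=\ &\langle a-3,\ t+1,\ c_{i-1}+7,\ c_i-5\rangle^*\,;\\
&\langle t-1,\ a+1,\ c_{i-1}+1,\ c_i-1\rangle^*\,;\\
&\langle c-1,\ c_{i-1}+3,\ c_i-2\rangle^*\,;\quad \langle b+2\rangle .
\end{aligned}$$
The amplifiers are
$$A_0=\langle c_0-1,\ c+1\rangle^*,$$
$$A_i=\langle b-1,\ b_i+1\rangle^*\,;\ \big(\langle b_i-1\rangle\,;\ \mathrm{Grow}_i\,;\ A_{i-1}\big)^*\qquad(i\ge1).$$
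An iteration of the second loop of $A_i$ is called a *round*.

Define the *mass* $\mu_i=a+t+c+c_0+\dots+c_i$. Every instruction of $A_i$ preserves $\mu_i$. Moreover, $A_i$ does not touch $b_j$ or $c_j$ for $j>i$.

**Definition 5.1.** Consider a valuation with $a\ge1$, $b=B$ and $t=b_1=\dots=b_i=0$.

- It is an *$i$-input of order $B$* if $a+c_i=3^Ba$ and $c=c_0=\dots=c_{i-1}=0$.
- It is an *$i$-output of order $B$* if $a+c=3^Ba$ and $c_0=\dots=c_i=0$.

The amplifier $A_i$ will raise the order from $B$ to $G_i(B)$. Here $G_0(B)=B$, and for $i\ge1$ we set $G_i(B)=B_B$, where
$$B_0=0,\qquad B_s=G_{i-1}(B_{s-1}+2).\tag{3}$$

Induction on $i$ gives $G_i(B)\ge B$, and hence $B_s\ge B_{s-1}+2$ in (3). We also have
$$G_i(B)\ge F_i(B)\qquad\text{for all } i,B\ge1.\tag{4}$$
Indeed, $G_1(B)=2B$. For $i\ge2$, the induction hypothesis and the monotonicity of $F_{i-1}$ give $B_s\ge F_{i-1}^{\,s}(1)$ for all $s\ge1$.

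### 5.2 Soundness and Completeness

Call a run of $\mathrm{Grow}_i$ *tight* if it multiplies $\mu_{i-1}$ by exactly $3$.

**Lemma 5.2.** *Let $i\ge1$.*

1. *A run of $\mathrm{Grow}_i$ multiplies $\mu_{i-1}$ by at most $3$.*
2. *A tight run starts with $t=c_0=\dots=c_{i-1}=0$. If it starts in an $(i-1)$-output of order $B$, then it ends in an $(i-1)$-input of order $B+2$.*
3. *There is a tight run from every $(i-1)$-output with $3\mid a$ and $c_i\ge2\mu_{i-1}$.*

*Proof.* Let the three loops be iterated $\alpha_1,\alpha_2,\alpha_3$ times. In terms of the initial values, we have $3\alpha_1\le a$, $\alpha_2\le t+\alpha_1$ and $\alpha_3\le c$. The mass $\mu_{i-1}$ increases by
$$5\alpha_1+\alpha_2+2\alpha_3\ \le\ 2a+t+2c\ \le\ 2\mu_{i-1}.$$
This proves (1).

Equality throughout holds exactly when $t=c_0=\dots=c_{i-1}=0$, $\alpha_1=\alpha_2=a/3$ and $\alpha_3=c$. In that case the final values, marked by primes, satisfy $a'=a/3$, $t'=c'=0$ and $a'+c'_{i-1}=3(a+c)$. If $a+c=3^Ba$, the last quantity equals $3^{B+2}a'$. This proves (2).

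Under the assumptions of (3), these iteration counts are feasible, since they remove exactly $2\mu_{i-1}$ from $c_i$. ∎

**Lemma 5.3 (Soundness).** *Suppose that a run of $A_i$ starts in an $i$-input of order $B$ and ends with $t=c_0=\dots=c_i=0$. Then it ends in an $i$-output of order $G_i(B)$. Moreover, for every $j\le i$, each execution of $A_j$ within the run starts in a $j$-input and ends in a $j$-output.*

*Proof.* The case $i=0$ is immediate. Let $i\ge1$, and let $a\ge1$ denote the initial value of the counter $a$.

The mass $\mu_{i-1}$ starts at $a$. Since $c_i$ ends at zero, $\mu_{i-1}$ ends at $\mu_i=3^Ba$. It changes only inside $\mathrm{Grow}_i$, where it is at most tripled. There are at most $B$ rounds, because the first loop puts at most $B$ units into $b_i$. Hence there are exactly $B$ rounds, and every execution of $\mathrm{Grow}_i$ is tight. In particular, the first loop empties $b$, and $b_i$ ends at zero.

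We show that after $s$ rounds the valuation is an $(i-1)$-output of order $B_s$. For $s=0$ this holds because $b=c=0$.

In round $s\ge1$, Lemma 5.2(2) shows that $A_{i-1}$ starts in an $(i-1)$-input of order $B_{s-1}+2$. This execution of $A_{i-1}$ ends with $t=c_0=\dots=c_{i-1}=0$. For $s<B$, this follows from the tightness of the next $\mathrm{Grow}_i$. For $s=B$, it is part of the hypothesis. The induction hypothesis on $i$ now gives an $(i-1)$-output of order $B_s$, together with the claim about nested executions.

After $B$ rounds we also have $b_i=c_i=0$. So the final valuation is an $i$-output of order $B_B=G_i(B)$. ∎

**Lemma 5.4 (Completeness).** *From every $i$-input of order $B$ in which $3^{G_i(B)}$ divides $\mu_i$, there is a run of $A_i$ to an $i$-output of order $G_i(B)$.*

*Proof.* The case $i=0$ is immediate. Let $i\ge1$ and $N=\mu_i$. Since $B_B\ge B_s+(B-s)$, we have
$$3^{B_s}\ \text{ divides }\ N/3^{B-s}\qquad(0\le s\le B).\tag{5}$$

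First move all of $b$ into $b_i$. We show that after $s$ rounds one can be in an $(i-1)$-output of order $B_s$ with $\mu_{i-1}=N/3^{B-s}$. This is clear for $s=0$.

Suppose that it holds for $s-1$, where $1\le s\le B$. Then $3\mu_{i-1}=3^{B_{s-1}+1}a$, and by (5) this number is divisible by $3^{B_s}$. Since $B_s\ge B_{s-1}+2$, it follows that $3\mid a$. Also $c_i=N-\mu_{i-1}\ge2\mu_{i-1}$.

By Lemma 5.2, a tight run of $\mathrm{Grow}_i$ leads to an $(i-1)$-input of order $B_{s-1}+2$ with $\mu_{i-1}=N/3^{B-s}$. By (5), the induction hypothesis on $i$ applies and completes the round. After $B$ rounds we have $b_i=c_i=0$, as required. ∎

## 6 The Reduction

Fix a two-counter machine $M$ and a number $n\ge1$. Besides the counters of Section 5, we use the counters $x,y$ of $M$ and three auxiliary counters $e,f,h$.

### 6.1 Simulating Zero Tests

Let $v_1,\dots,v_p$ be a list of distinct counters from $\{a,x,y\}$, and put $v_0=f$. The program $\mathrm{Probe}(v_1,\dots,v_p)$ first executes the loops
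$$\langle v_l-1,\ v_{l-1}+1,\ c-1,\ e+1\rangle^*\qquad\text{for } l=1,\dots,p,$$
and then the loops
$$\langle v_{l-1}-1,\ v_l+1,\ c-1,\ e+1\rangle^*\qquad\text{for } l=p,\dots,1 .$$

**Lemma 6.1.** *In terms of the initial values, a probe makes at most $f+2(v_1+\dots+v_p)$ iterations in total. If $f=0$ and this bound is attained, then $v_0,\dots,v_p$ return to their initial values. If $f=0$ and $c\ge2(v_1+\dots+v_p)$, then the bound can be attained.*

*Proof.* Let the two loops with index $l$ be iterated $\alpha_l$ and $\beta_l$ times, respectively, and put $\alpha_0=0$. Then $\alpha_l\le v_l$ and $\beta_l\le v_{l-1}-\alpha_{l-1}+\alpha_l$. Summing over $l$ gives
$$\sum_l(\alpha_l+\beta_l)\ \le\ \sum_{l=1}^p v_l+\sum_{l=0}^{p-1}v_l+\alpha_p\ \le\ v_0+2\sum_{l=1}^p v_l .$$
For $v_0=0$, equality means that $\alpha_l=\beta_l=v_l$ for all $l$. This choice restores the counters, and it is feasible when $c$ is as large as stated. ∎

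Add an idle loop at the halting state of $M$. The program $\mathrm{Sim}$ has the states of $M$, with the halting state as its final state. Each edge is replaced by the *step*
$$\langle b-1\rangle\,;\ \mathit{op}\,;\ \mathit{probe}\,;\ \langle e-1,\ a+1\rangle^*,$$
where $\mathit{op}$ and $\mathit{probe}$ are given below. Edges concerning $y$ are treated symmetrically.

| Edge | $\mathit{op}$ | $\mathit{probe}$ |
|---|---|---|
| increment $x$ | $\langle x+1,\ a-1\rangle$ | $\mathrm{Probe}(a,x,y)$ |
| decrement $x$ | $\langle x-1,\ a+1\rangle$ | $\mathrm{Probe}(a,x,y)$ |
| test $x=0$ | none | $\mathrm{Probe}(a,y)$ |
| idle | none | $\mathrm{Probe}(a,x,y)$ |

Let $K=a+x+y+e+f$. Each iteration inside a probe moves one unit from $c$ to $K$, and nothing else in $\mathrm{Sim}$ changes $c$ or $K$. By Lemma 6.1, a step at most triples $K$. If it triples $K$ exactly, then $e$, $f$ and the counter omitted from the probe, if any, were zero when the probe began, and the probe preserves $x$ and $y$. Such a step faithfully simulates its edge.

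The complete program is
$$\begin{aligned}
\mathrm{Main}=\ &\langle b+n\rangle\,;\ I\,;\ I^*\,;\ A_m\,;\ \mathrm{Sim}\,;\\
&\langle a-1,\ h-1\rangle^*\,;\ \langle x-1,\ h-1\rangle^*\,;\ \langle y-1,\ h-1\rangle^*,
\end{aligned}$$
where $I=\langle a+1,\ c_m+(3^n-1),\ h+3^n\rangle$.

**Lemma 6.2.**

1. *If $\mathrm{Main}$ has a run that starts with all counters at zero and ends with $h=0$, then $M$ halts.*
2. *If $M$ halts within $F_m(n)$ steps, then $\mathrm{Main}$ has a run that starts and ends with all counters at zero, and in which every execution of every $A_j$ starts in a $j$-input and ends in a $j$-output.*

*Proof.* Put $B=G_m(n)$. In every run from zero, $A_m$ starts in an $m$-input of order $n$.

(1) Every instruction preserves the equation
$$h=\mu_m+x+y+e+f .$$
So the run ends with $t=c=c_0=\dots=c_m=0$. The counters $t,c_0,\dots,c_m$ are not touched after $A_m$. By Lemma 5.3, $A_m$ therefore ends in an $m$-output of order $B$.

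At that moment $K=a\ge1$ and $K+c=3^BK$. The counter $c$ is not touched after $\mathrm{Sim}$, so $\mathrm{Sim}$ empties $c$ and multiplies $K$ by $3^B$. It makes at most $B$ steps, because each step decrements $b$. Hence every step triples $K$ and faithfully simulates its edge. Thus $M$ halts.

(2) By (4), $M$ halts within $B$ steps. Repeat $I$ until $\mu_m=3^BB$, which is possible since $B\ge n$. Lemma 5.4 gives a run of $A_m$ to an $m$-output of order $B$, in which necessarily $a=B$. By Lemma 5.3, its nested executions have the required form.

Now follow the halting run of $M$, padded to exactly $B$ steps with the idle loop. In each step, make the maximal number of iterations in the probe and then empty $e$. Increments are always possible, because $x+y<B\le K$ before each step. The probes are possible, because $K+c=3^BB$ and $K$ is tripled exactly $B$ times, starting from $B$.

After $\mathrm{Sim}$ we have $b=c=e=f=0$ and $a+x+y=h$. The last three loops empty the remaining counters. ∎

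### 6.2 Cutting the Program into Layers

**Lemma 6.3.** *Let $m=\ell r$ with $\ell,r\ge1$. From $M$ and $n$ one can construct in elementary time a layered program with $\ell$ layers, $\ell+3$ global counters and $2r+6$ local counters such that:*

1. *if $\mathbf 0\xrightarrow{P_\ell}\mathbf g$ for some $\mathbf g$, then $M$ halts;*
2. *if $M$ halts within $F_m(n)$ steps, then $\mathbf 0\xrightarrow{P_\ell}\mathbf 0$.*

*Proof.* Let $P_j$ be $A_{jr}$ for $j<\ell$, and let $P_\ell$ be $\mathrm{Main}$. In each $P_j$ with $j\ge2$, replace the unique occurrence of $A_{(j-1)r}$ by a call.

The global counters are
$$a,\ t,\ b,\ c,\qquad c_r,\ c_{2r},\ \dots,\ c_{(\ell-1)r}.$$
The local counters of $P_j$ are:

- the counters $b_i$ with $(j-1)r<i\le jr$;
- the counters $c_i$ with $(j-1)r<i<jr$;
- the counter $c_0$, if $j=1$;
- the counters $c_m,x,y,e,f,h$, if $j=\ell$.

There are at most $2r+6$ of them, and we pad with unused counters.

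For $i\ge1$, the instructions of $A_i$ outside $A_{i-1}$ touch only $a,t,b,c,b_i,c_{i-1},c_i$. The program $A_0$ touches only $c$ and $c_0$. Hence each $P_j$ touches only global counters and its own local counters.

At most one activation of each $P_j$ is unfinished at any time. Unfolding the calls therefore identifies the computations of $P_\ell$ from $\mathbf 0$ with certain runs of $\mathrm{Main}$ from zero. They are exactly the runs in which, for every $j$, the local counters of $P_j$ are zero at the beginning and at the end of each execution of $P_j$.

Such a run ends with $h=0$, so (1) follows from Lemma 6.2(1).

For (2), take the run given by Lemma 6.2(2). It starts and ends with all counters at zero, which is the condition for $P_\ell$. For $j<\ell$, the local counters of $P_j$ are zero in every $jr$-input and every $jr$-output. ∎

We can now prove the main result.

**Theorem 1.1 (restated).** *Let $k\ge2$ and $m=(k-1)(\lfloor (d-7)/2\rfloor-k)\ge3$. Then reachability and coverability for $k$-indexed $d$-GVAS are $\mathbf F_m$-hard.*

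*Proof.* Put $\ell=k-1$ and $r=\lfloor(d-7)/2\rfloor-k$, so that $m=\ell r$. Let $L\in\mathbf F_m$. Given a word $w$, apply Lemma 2.1, then Lemma 6.3, then Theorem 4.2. The result is a $k$-indexed GVAS of dimension
$$(\ell+3)+(2r+6)+\ell\ =\ 2r+2k+7\ \le\ d .$$
Pad it to dimension $d$ with a zero coordinate if necessary. The whole construction is in $\mathscr F_{<m}$.

If $w\in L$, then $M$ halts within $F_m(n)$ steps, and so $\mathbf 0\xrightarrow{S}\mathbf 0$. Conversely, if $\mathbf 0\xrightarrow{S}\mathbf t$ for some $\mathbf t$, then $M$ halts, and so $w\in L$. Thus, with source and target $\mathbf 0$, both reachability and coverability are equivalent to $w\in L$. ∎

*Proof of Corollary 1.2.* For $2\le k\le q+1$ we have
$$\left\lfloor\frac{d-7}{2}\right\rfloor-k\ \ge\ \left\lfloor\frac{d-9}{2}\right\rfloor-q\ \ge\ q .$$
A $k$-indexed GVAS is also $(k+1)$-indexed. So for every $k\ge2$, Theorem 1.1 gives hardness at level $q\cdot\min(k-1,q)$, provided that this level is at least $3$.

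(1) For $k\le d$, this level is $\Omega(kd)$. The upper bound is $\mathbf F_{4kd+2k-4d}$ [7, 16].

(2) Take $k=q+1$, which gives the level $q^2\ge4$. Reachability for VASS of dimension less than $q^2$ belongs to $\mathbf F_{q^2-1}$ [6]. This class is closed under elementary reductions and contains no $\mathbf F_{q^2}$-hard problem.

(3) For fixed $k$ and $k'$, the lower bound for index $k$ has level $(k-1)d/2-O(1)$. The upper bound for index $k'$ has level $4(k'-1)d+O(1)$. The former exceeds the latter for large $d$, and we conclude as in (2). ∎

## 7 Conclusion

The product of index and dimension in the known upper bounds for thin GVAS is necessary. For $2\le k\le d$, reachability lies at level $\Theta(kd)$ of the fast-growing hierarchy. This answers the question of Xue and Fu on lower bounds parameterized by the index. It also shows that adding a stack to a VASS raises the level from linear to at least quadratic in the dimension.

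*Future research.* Our results leave three matters open.

1. The constant factor is undetermined. For fixed $k$, the level lies between roughly $(k-1)d/2$ and $4(k-1)d$. We neither prove nor refute the conjectured upper bound $\mathbf F_{2kd}$ of [16].
2. Each layer costs two coordinates, so our bound stops growing at $k\approx d/4$. We do not know whether the index matters when it is much larger than the dimension, or whether reachability for thin $d$-GVAS is primitive recursive for each fixed $d$.
3. The construction needs many counters and says nothing about very small dimensions. It improves on the linear bound of [3] only from dimension about fifty onwards.
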